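\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}

\title{Frame independent Higgs potentials with three-loop curvature running}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The survival of the Higgs vacuum during inflation depends on the effective mass $\mu^2+\xi R$. Stability studies evolve the curvature part of this mass at one loop, where the Jordan and Einstein frames agree. We show that minimal subtraction in the two frames gives different flows at two loops, and we construct a mass which is frame independent at every loop order, to leading order in the inverse Planck mass. Weyl consistency relations reduce its three-loop running to a one-loop calculation, and this gives the three-loop beta function for the curvature coupling of the Standard Model. We also evaluate the covariant one-loop potential in de Sitter space without expanding in the curvature, and obtain the Hawking-Moss exponent and the resulting condition on $\xi$ at next-to-leading logarithmic order.
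}

\begin{document}
\maketitle

\section{Introduction}

If the Standard Model holds up to very high energies, the measured couplings suggest that the Higgs self-coupling turns negative well below the Planck scale \cite{Buttazzo}. Fluctuations during inflation can then carry the Higgs field out of our vacuum. The field is protected by its coupling $\xi$ to the curvature $R$, which adds to the mass term, and so the survival of the vacuum places a lower limit on $\xi$ \cite{Espinosa,Herranen}. Converting this into a limit on a low energy parameter requires the running of $\mu^2+\xi R$ over many decades of energy.

A conformal rescaling of the metric removes $\xi$ from the action, and it is natural to ask whether the running depends on the choice of frame. Bounakis and Moss \cite{BM} studied this with the covariant effective action of Vilkovisky and DeWitt \cite{Vilkovisky,DeWitt}. They found that the separate one-loop beta functions for $\mu^2$ and $\xi$ depend on the approach, but that $\mu^2+\xi R$ has the same flow in all of them. They used this flow in a leading logarithm potential to find stability limits.

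Later work has added the complete one-loop curvature terms of the Standard Model in an ultraviolet approximation \cite{Markkanen}, and has reached the limit $\xi\gtrsim0.06$ by combining three-loop flat space running with one-loop curvature corrections \cite{Mantziris}. Ghilencea and Hill \cite{GH} have stressed that loops regenerate the curvature coupling in the Einstein frame, where it has to be traded for other couplings. De Sitter potentials have been taken further in scalar models \cite{Camargo,GCR,Bonanno}. In the Standard Model stability calculations, though, the curvature sector remains two loops behind the flat space one.

The aim of this paper is to close that gap in the running. We work at leading order in $\kappa=M_p^{-1}$. Let $t=\ln\mu_R$, where $\mu_R$ is the renormalisation scale, and define $\gamma$ by the flat space equation $d\mu^2/dt=\gamma\mu^2$. This function is known to three loops \cite{CZ,BPV}. We shall construct a squared mass $\cM$, equal to $\mu^2+(\xi-\frac16)R$ at tree level, which is frame independent at every loop order and satisfies
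\begin{equation}
{d\cM\over dt}=\gamma\cM+{R\over16\pi^2}\left(\beta_y^2-\frac32\beta_g^2-\frac12\beta_{g'}^2\right)+\hbox{four loops}.
\label{main}
\end{equation}
Here $y$ is the top Yukawa coupling and $g$, $g'$ are the electroweak couplings. The usual $\overline{\rm MS}$ masses in the two frames differ from $\cM+R/6$ by finite terms which we calculate. This gives the three-loop $\beta_\xi$, Eq.~(\ref{betaxi}). It also shows that the agreement between frames found in \cite{BM} is special to one loop if minimal subtraction is used.

The method is not new. Counterterms for position dependent couplings, and the relations imposed on them by Weyl symmetry, are due to Jack and Osborn \cite{JO,Osborn}. The idea of measuring $\xi$ from its conformal value in $d$ dimensions goes back to work on $\phi^4$ theory \cite{Collins,BC,Hathrell}. Two-loop counterterms for gauge theories in curved spacetime were studied by Jack \cite{Jack}, and we make no claim of priority for the two-loop Jordan frame term. Scalar-fermion theories with variable couplings are treated in \cite{JO2}, from which the terms without gauge couplings should be obtainable. Kamada and Kuwahara \cite{KK} showed that the inhomogeneous term in the flow, with the $d$-dimensional definition, vanishes at two loops in scalar electrodynamics. We know of no earlier calculation of the first non-vanishing term for a gauge theory, or for the Standard Model.

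Sect.~\ref{frames} sets up the two frames in $d$ dimensions. Sect.~\ref{weyl} derives the consistency relations, Sect.~\ref{variable} supplies the one-loop input they need, and Sect.~\ref{betas} gives the beta functions. Two-loop running is only meaningful in combination with the finite one-loop terms in the potential, and we evaluate these in Sect.~\ref{modes} for any ratio of the particle masses to the expansion rate. Along the way we correct the gauge boson term in the flow equation of \cite{BM}. Sect.~\ref{stability} applies the results to vacuum decay.

\section{The gravity-Higgs theory in $d$ dimensions}\label{frames}

We write the Higgs doublet as four real fields with modulus $\phi$, and use dimensional regularisation with $d=4-\epsilon$. The Euclidean Lagrangian in the Jordan frame is
\begin{equation}
{\cal L}=-{UR\over2\kappa^2}+V_0+\frac12(D\phi)^2+\frac12\mu^2\phi^2+\frac14\lambda\phi^4
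+\sum_a{F_a^2\over4g_a^2}+{\cal L}_{\rm fermion},
\end{equation}
where $U=1-\xi\kappa^2\phi^2$ and $V_0$ is the vacuum energy which drives inflation. The Yukawa matrices are taken to be real and diagonal and the vacuum angles to be zero. As in the flat space calculations, we assume that the regularisation respects gauge invariance. Bare quantities carry a subscript $B$.

Leading order in $\kappa$ means the limit $\kappa\to0$ with $\Lambda=\kappa^2V_0$ fixed. The background is then a sphere of radius $H^{-1}$, with
\begin{equation}
R={2d\over d-2}\Lambda=d(d-1)H^2.\label{einstein}
\end{equation}
Each vertex joining a canonically normalised graviton to the matter fields carries a power of $\kappa$. At every loop order, therefore, the limit leaves the matter theory on a fixed sphere with bare mass
\begin{equation}
m_B^2=\mu_B^2+\xi_BR .
\end{equation}
For $\xi$ of order one, the corrections are of relative order $\kappa^2H^2$ and $\kappa^2\phi^2$.

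The Einstein frame metric is $U^{2/(d-2)}g_{\mu\nu}$, and the potential is multiplied by $U^{-d/(d-2)}$. The factor acting on $V_0$ changes the mass term to $\mu_B^2+2d\,\xi_B\Lambda/(d-2)$, which equals $m_B^2$ by (\ref{einstein}). All other changes in the matter action are $O(\kappa^2)$, and the ultralocal Jacobian is trivial in dimensional regularisation. The bare theories are identical.

The frames differ in what is meant by minimal subtraction. Write
\begin{equation}
m_B^2=Z\left(m_s^2+A_sR_s\right),\label{schemes}
\end{equation}
where $Z$ is the flat space mass renormalisation factor, $A_s$ is a sum of poles and $s$ labels the scheme. In the Jordan frame the poles multiply $R_{\rm J}=R$, and $m_{\rm J}^2=\mu^2+\xi R$. If the theory is kept in the Einstein frame at every scale, the poles have to be absorbed by the potential, and they multiply $R_{\rm E}=4\Lambda$. For calculations on the sphere it is convenient to use a third choice, $R_{\rm H}=12H^2$. These three curvatures agree only when $d=4$.

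The combination which is singled out by conformal symmetry is
\begin{equation}
M_B=m_B^2-\frac{d-2}{2}P,\qquad P={R\over2(d-1)}.\label{MB}
\end{equation}
By (\ref{einstein}) this has the same value in both frames. The subtracted term can be written as $q_sR_s$, with
\begin{equation}
q_{\rm J}={d-2\over4(d-1)},\qquad q_{\rm E}={d\over8(d-1)},\qquad q_{\rm H}={d(d-2)\over48}.
\end{equation}
For the two frames,
\begin{equation}
q_s=\frac16-k_s\left(\epsilon+\frac13\epsilon^2+\dots\right),\qquad k_{\rm J}=\frac1{36},\quad k_{\rm E}=-\frac1{72}.\label{qs}
\end{equation}
The expansion of $q_{\rm H}$ has the same form to first order, with $k_{\rm H}=1/8$.

\section{Weyl covariance of the counterterms}\label{weyl}

In this section we follow the method of \cite{JO,Osborn}, keeping the terms of order $\epsilon$. The metric is an arbitrary background, and $g^I=(g_a,y_f,\lambda)$ denotes the gauge, Yukawa and quartic couplings. Their flow in $d$ dimensions is
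\begin{equation}
\hat\beta^I=-\epsilon N^I+\beta^I,\qquad N^I=\left(\tfrac12g_a,\tfrac12y_f,\lambda\right).
\end{equation}
The Lie derivative ${\cal L}_N$ on coupling space counts loops: it multiplies an $\ell$-loop term by $\ell$. We shall often use the operators
\begin{equation}
\hat\cD={\cal L}_{\hat\beta}-\gamma,\qquad\cD={\cal L}_\beta-\gamma,
\end{equation}
where $\gamma=-\hat\beta^I\partial_I\ln Z$. A dot will denote $\beta^I\partial_I$.

Now let the couplings and the mass depend on position. The theory remains renormalisable if we add all gauge invariant local counterterms of dimension four which contain derivatives of the couplings \cite{JO}. Terms of the form $\nabla_\mu g^IJ^\mu$, with $J^\mu$ a fermion or Higgs number current, are excluded by CP and the flavour symmetries. Terms containing $\nabla_\mu\phi^2$ can be integrated by parts. When the action is written using bare fields, the only new field dependent counterterms are therefore in the mass,
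\begin{equation}
M_B=Z\left(M+aP+b_I\nabla^2g^I+c_{IJ}\nabla g^I\cdot\nabla g^J\right),\label{ct}
\end{equation}
where $a$, $b_I$ and $c_{IJ}$ are sums of poles. Since $M_B$ does not depend on $\mu_R$,
\begin{equation}
{dM\over dt}=\gamma M+\eta P+\delta_I\nabla^2g^I+e_{IJ}\nabla g^I\cdot\nabla g^J,
\end{equation}
with
\begin{equation}
\eta=-\hat\cD a,\qquad\delta_I=-\hat\cD b_I,\qquad e_{IJ}=-\hat\cD c_{IJ}-b_K\partial_I\partial_J\hat\beta^K.\label{rgf}
\end{equation}
These functions are finite, and each is given by ${\cal L}_N$ acting on the residue of the simple pole in the corresponding counterterm.

\subsection{Consistency relations}

Consider a Weyl transformation $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$, with canonical weights for the bare scalars and spinors. The bare matter action is invariant in $d$ dimensions if
\begin{equation}
\delta g_B^I=-\epsilon\sigma N^I_B,\qquad\delta M_B=-2\sigma M_B.
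\end{equation}
The first of these is equivalent to $\delta g^I=\sigma\hat\beta^I$, which is finite. The renormalised generating functional is finite, and it is invariant up to local functions of the sources. Its derivative with respect to $M$ inserts the renormalised operator $\phi^2/2$. It follows, order by order, that $\delta M$ must be finite as well.

The parts of the variations which contain derivatives of $\sigma$ are
\begin{align}
\delta P&\ni-\nabla^2\sigma,\\
\delta(\nabla^2g^I)&\ni\hat\beta^I\nabla^2\sigma+(d-2)\nabla\sigma\cdot\nabla g^I+2\,\partial_J\hat\beta^I\,\nabla\sigma\cdot\nabla g^J,\\
\delta(\nabla g^I\cdot\nabla g^J)&\ni\hat\beta^I\,\nabla\sigma\cdot\nabla g^J+\hat\beta^J\,\nabla\sigma\cdot\nabla g^I.
\end{align}
There are no such terms in $\delta M_B$, so they have to be cancelled by terms $\tau\nabla^2\sigma+\theta_I\nabla\sigma\cdot\nabla g^I$ in $\delta M$, where
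\begin{align}
\tau&=a-b_I\hat\beta^I,\label{tau}\\
\theta_I&=-(d-2)b_I-2b_J\partial_I\hat\beta^J-2c_{IJ}\hat\beta^J.\label{theta}
\end{align}
The left hand sides are finite and the right hand sides have no positive powers of $\epsilon$. Hence $\tau$ and $\theta_I$ are independent of $\epsilon$.

Apply $\hat\cD$ to these two equations and use (\ref{rgf}). The Lie derivative of $\partial_I\hat\beta^J$ is $\hat\beta^K\partial_K\partial_I\hat\beta^J$, which supplies the last term in the definition of $e_{IJ}$. The results are
\begin{equation}
\hat\cD\tau=\delta_I\hat\beta^I-\eta,\qquad
\hat\cD\theta_I=(d-2)\delta_I+2\delta_J\partial_I\hat\beta^J+2e_{IJ}\hat\beta^J.
\end{equation}
Both are linear in $\epsilon$. At order $\epsilon^0$ they give the known four-dimensional conditions \cite{Osborn},
\begin{align}
\eta&=\delta_I\beta^I-\cD\tau,\label{c1}\\
\cD\theta_I&=2\delta_I+2\delta_J\partial_I\beta^J+2e_{IJ}\beta^J,\label{c2}
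\end{align}
and at order $\epsilon$ they give
\begin{align}
{\cal L}_N\tau&=\delta_IN^I,\label{c3}\\
{\cal L}_N\theta_I&=\delta_I+2\delta_J\partial_IN^J+2e_{IJ}N^J.\label{c4}
\end{align}

\subsection{Solving the relations}

Both $\cD$ and contraction with $\beta$ raise the loop order by at least one. Eq.~(\ref{c2}) therefore shows that $\delta_I$ vanishes at one loop. By (\ref{c3}) so does $\tau$, and by (\ref{c1}) $\eta$ vanishes at one and two loops. In general, $e_{IJ}$ up to $\ell$ loops determines $\delta_I$ up to $\ell+1$ loops and $\eta$ up to $\ell+2$ loops.

Contract (\ref{c2}) with $\beta^I$ and eliminate $\delta_I\beta^I$ from (\ref{c1}). This gives
\begin{equation}
\eta=\cD\rho-e_{IJ}\beta^I\beta^J-\delta_I\dot\beta^I,\qquad\rho=\frac12\theta_I\beta^I-\tau.\label{eta}
\end{equation}
For constant couplings we now define
\begin{equation}
\cM=M-\rho P.
\end{equation}
The definition uses only $M_B$ and the functions in (\ref{ct}), none of which depend on the frame. In four dimensions $\cM$ obeys, to all loop orders,
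\begin{equation}
{d\cM\over dt}=\gamma\cM-\frac16R\left(e_{IJ}\beta^I\beta^J+\delta_I\dot\beta^I\right).\label{exact}
\end{equation}
The last term starts at four loops.

We shall also need $\rho$ at two loops. At one loop, $e_{IJ}$ is a constant matrix with gauge and Yukawa components only. Let $Q=e_{IJ}g^Ig^J$. Eq.~(\ref{c4}) gives $\theta_I=\frac12\partial_IQ$, and then (\ref{c2}) gives the two-loop result
\begin{equation}
2\delta_I=\frac12\partial_I\dot Q-\frac12\gamma\,\partial_IQ-2e_{IJ}\beta^J.
\end{equation}
Contracting with $N^I$, and using $N^I\partial_IQ=Q$, $N^I\partial_I\dot Q=2\dot Q$ and $4e_{IJ}N^I\beta^J=\dot Q$, we find $\delta_IN^I=\frac14\cD Q$. Eq.~(\ref{c3}) then gives $\tau=\frac18\cD Q$, so that
\begin{equation}
\rho=\frac18\left(\dot Q+\gamma Q\right)+\hbox{three loops}.\label{rho}
\end{equation}

\section{Gauge bosons and fermions with variable couplings}\label{variable}

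It remains to find $e_{IJ}$ at one loop, and this can be done in flat space. A real boson with operator $-\nabla^2+E$ requires a counterterm $b_2/16\pi^2\epsilon$, where $b_2=\frac12{\rm tr}\,E^2$ up to total derivatives \cite{Vassilevich}. A complex ghost has weight $-2$ relative to this, and a squared Dirac operator has weight $-1$. We keep the terms which are quadratic in the background Higgs field and contain two derivatives.

Write $D_\mu\phi=\nabla_\mu\phi+A_{a\mu}T_a\phi$ with real antisymmetric generators. The sum of $-T_a^2$ over a factor of the gauge group is a Casimir $C$, equal to $3/4$ for $SU(2)$ and $1/4$ for hypercharge. For each generator, suppressing its label, set
\begin{equation}
A_\mu=g\,\alpha_\mu,\qquad v_\mu=\nabla_\mu\ln g.
\end{equation}
The quadratic gauge field Lagrangian is $\frac14[(\nabla_\mu+v_\mu)\alpha_\nu-(\nabla_\nu+v_\nu)\alpha_\mu]^2$. With Higgs fluctuation $\varphi$, we add the gauge-fixing term
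\begin{equation}
{\cal L}_{\rm gf}=\frac12\left[(\nabla^\mu-v^\mu)\alpha_\mu+g\,\varphi\cdot T\phi\right]^2.
\end{equation}
After integration by parts the fluctuation operator has Laplace form, with
\begin{align}
E_{a\mu,b\nu}&=m_{ab}^2\,\delta_{\mu\nu}+\delta_{ab}\left[(v^2-\nabla\cdot v)\delta_{\mu\nu}+2\nabla_\mu v_\nu\right],\\
E_{a\mu,i}&=-2\left[T_a\nabla_\mu(g_a\phi)\right]_i,
\end{align}
where $m_{ab}^2=g_ag_b\,T_a\phi\cdot T_b\phi$. The scalar block contains no derivatives. A gauge transformation with parameter $gc$ has $\delta\alpha_\mu=-(\nabla_\mu+v_\mu)c$ and $\delta\varphi=gc\,T\phi$, so the ghost operator has
\begin{equation}
E^{\rm gh}_{ab}=m_{ab}^2+\delta_{ab}\left(v^2-\nabla\cdot v\right).
\end{equation}
The vector, ghost and mixing terms contribute to $b_2$, in that order,
\begin{equation}
Cg^2\phi^2\left(4v^2-2\nabla\cdot v\right)-2Cg^2\phi^2\left(v^2-\nabla\cdot v\right)+4C\left[\nabla(g\phi)\right]^2 .
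\end{equation}

For a Dirac field of mass $m_f=y_f\phi/\sqrt2$ we have $E=m_f^2+\gamma^\mu\nabla_\mu m_f$. With $n_f$ colours the contribution is $-n_f[\nabla(y_f\phi)]^2$. Using the identity $[\nabla(g\phi)]^2=\nabla\phi\cdot\nabla(g^2\phi)+\phi^2(\nabla g)^2$, the total is
\begin{equation}
b_2=\nabla\phi\cdot\nabla\Big[\Big(4\sum Cg^2-\sum n_fy_f^2\Big)\phi\Big]
+\phi^2\Big[6\sum C(\nabla g)^2-\sum n_f(\nabla y_f)^2\Big].
\end{equation}
The first term is exactly what is produced by a position dependent rescaling of $\phi$ in the kinetic term, and it disappears when we use the bare field. The second term gives $c_{IJ}$. There is no term in $\nabla^2g^I$, in agreement with the prediction of (\ref{c2}). We conclude that
\begin{equation}
16\pi^2e_{IJ}\,dg^Idg^J=12\sum C\,dg^2-2\sum n_f\,dy_f^2 .\label{e}
\end{equation}
From now on we keep only the top Yukawa coupling, and the right hand side becomes $9\,dg^2+3\,dg'^2-6\,dy^2$. Substitution into (\ref{exact}) proves Eq.~(\ref{main}). With $g_{\rm tot}^2=3g^2+g'^2$, we also have
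\begin{equation}
16\pi^2Q=3g_{\rm tot}^2-6y^2 .
\end{equation}

\section{Beta functions in the Jordan and Einstein frames}\label{betas}

Comparing (\ref{schemes}) with (\ref{MB}) and (\ref{ct}) gives
\begin{equation}
m_s^2+A_sR_s=M+aP+q_sZ^{-1}R_s.\label{compare}
\end{equation}
The counterterm $a$ starts at three loops, because $\eta$ does. Expand $Z^{-1}=1+w_1/\epsilon+w_2/\epsilon^2+\dots$ and use $\hat\cD Z^{-1}=0$. This gives ${\cal L}_Nw_1=-\gamma$ and ${\cal L}_Nw_2=\cD w_1$. If subscripts on $\gamma$ and $\cD$ denote the loop order, then up to two loops
\begin{equation}
w_1=-\gamma_1-\frac12\gamma_2,\qquad w_2=-\frac12\cD_1\gamma_1.
\end{equation}
The finite part of (\ref{compare}) follows from (\ref{qs}). In either frame,
\begin{equation}
m_s^2=\cM+R\left(\frac16+k_sF+\frac16\rho\right),\qquad F=\gamma_1+\frac12\gamma_2+\frac16\cD_1\gamma_1,\label{convert}
\end{equation}
up to three-loop terms, which affect the flow only at four loops. Differentiating,
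\begin{equation}
{dm_s^2\over dt}=\gamma\left(m_s^2-\frac16R\right)+R\left[k_s(X_2+X_3)+\frac16\eta_3\right],\label{flow}
\end{equation}
where $\eta_3=\cD_1\rho-e_{IJ}\beta^I\beta^J$ and
\begin{equation}
X_2=\cD_1\gamma_1,\qquad X_3=\cD_2\gamma_1+\frac12\cD_1\gamma_2+\frac16\cD_1^2\gamma_1.\label{X}
\end{equation}
In particular, the $\overline{\rm MS}$ curvature coupling has the three-loop beta function
\begin{equation}
\beta_\xi=\gamma\left(\xi-\frac16\right)+\frac1{36}X_2+\frac1{36}X_3+\frac16\eta_3.\label{betaxi}
\end{equation}

\begin{table}[htb]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|llll|}
\hline
Mass&One loop&Two loops&Three loops\\
\hline
Jordan frame, $\mu^2+\xi R$&$0$&$\frac1{36}X_2$&$\frac1{36}X_3+\frac16\eta_3$\\
Einstein frame, $m_{\rm E}^2$&$0$&$-\frac1{72}X_2$&$-\frac1{72}X_3+\frac16\eta_3$\\
Invariant, $\cM+\frac16R$&$0$&$0$&$-\frac16e_{IJ}\beta^I\beta^J$\\
\hline
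\end{tabular}
\caption{\label{tab}The coefficient of $R$ in $dm^2/dt-\gamma(m^2-R/6)$ for three definitions of the effective Higgs mass. The flows coincide only at one loop.}
\end{table}

The flows are compared in table \ref{tab}. The two minimally subtracted masses differ by
\begin{equation}
m_{\rm J}^2-m_{\rm E}^2=\frac1{24}FR ,
\end{equation}
and their two-loop source terms have opposite signs. More generally, $4\Lambda=R(1-\epsilon/4+\dots)$, so moving a pole $c/\epsilon$ from $R$ to $4\Lambda$ shifts the renormalised mass by $cR/4$. The same effect is therefore present in the covariant scheme of \cite{BM}, which has poles of both kinds. These differences cancel from physical quantities once the finite one-loop terms are included.

\subsection{Standard Model coefficients}

The one-loop flat space functions are \cite{Buttazzo}
\begin{align}
16\pi^2\gamma_1&=12\lambda+6y^2-\tfrac32g_{\rm tot}^2,\label{gamma1}\\
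16\pi^2\beta_\lambda&=24\lambda^2+12\lambda y^2-6y^4-3\lambda g_{\rm tot}^2+\tfrac38\left[2g^4+(g^2+g'^2)^2\right],\label{betalambda}\\
16\pi^2\beta_y&=y\left(\tfrac92y^2-G\right),\qquad G=8g_3^2+\tfrac94g^2+\tfrac{17}{12}g'^2,
\end{align}
and $16\pi^2(\beta_g,\beta_{g'},\beta_{g_3})=(-\frac{19}6g^3,\frac{41}6g'^3,-7g_3^3)$. These give $X_2=\hat X/(16\pi^2)^2$, where
\begin{equation}
\hat X=144\lambda^2-54y^4-96g_3^2y^2+27g^2y^2+g'^2y^2+\frac{87}4g^4-\frac92g^2g'^2-\frac{73}4g'^4 .
\end{equation}
From (\ref{rho}), $\eta_3=\frac18(\ddot Q+QX_2)-e_{IJ}\beta^I\beta^J$. The gauge components of $e_{IJ}$ cancel between the first and last terms, leaving
\begin{equation}
(16\pi^2)^3\eta_3=\frac38\left(g_{\rm tot}^2-2y^2\right)\hat X
-\frac32y^2\left(9y^2G-2G^2+112g_3^4+\frac{57}4g^4-\frac{697}{36}g'^4\right).
\end{equation}

The remaining term $X_3$ is fixed by (\ref{X}) and the published two-loop functions. For example, when $g=g'=0$ the two-loop terms, in units of $(16\pi^2)^{-2}$, are \cite{Buttazzo}
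\begin{align}
\gamma_2&=-60\lambda^2-72\lambda y^2-\tfrac{27}2y^4+40g_3^2y^2,\\
\beta_{\lambda,2}&=-312\lambda^3-144\lambda^2y^2-3\lambda y^4+30y^6+80\lambda g_3^2y^2-32g_3^2y^4,\\
\beta_{y,2}&=y\left(6\lambda^2-12\lambda y^2-12y^4+36g_3^2y^2-108g_3^4\right).
\end{align}
The three-loop source in (\ref{betaxi}) is then
\begin{align}
(16\pi^2)^3\left(\frac{X_3}{36}+\frac{\eta_3}6\right)={}&-90\lambda^3-45\lambda^2y^2+\frac{15}4\lambda y^4+\frac{63}4y^6\nonumber\\
&+28\lambda g_3^2y^2+3g_3^2y^4-\frac{106}3g_3^4y^2 .
\end{align}

At the top quark mass, $\lambda=0.126$, $y=0.937$, $g=0.648$, $g'=0.358$ and $g_3=1.167$ \cite{Buttazzo}. For $\xi=0.06$, the one-loop term in $\beta_\xi$ is $-3.2\times10^{-3}$ and the term $X_2/36$ is $-1.6\times10^{-4}$. The difference between frames is about $1.2\times10^{-3}R$, or two per cent of the effective mass squared. By contrast, the source in (\ref{main}) is only $1.4\times10^{-5}R$.

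\subsection{A check in scalar theory}

The consistency relations can be tested using a single field with potential $\lambda\phi^4/4!$. In units where $16\pi^2=1$, the leading functions are $\beta=3\lambda^2$ and $\gamma=\lambda$. The two-loop counterterm $-[\nabla(\lambda\phi)]^2/24\epsilon$ gives $e_{\lambda\lambda}=-1/6$. Solving (\ref{c4}), (\ref{c2}), (\ref{c3}) and (\ref{c1}) in turn,
\begin{equation}
\theta_\lambda=-\frac{\lambda}6,\qquad\delta_\lambda=-\frac{\lambda^2}6,\qquad\tau=-\frac{\lambda^3}{18},\qquad\eta=-\frac{\lambda^4}{18}.\label{scalar}
\end{equation}
The source starts at four loops, as found in \cite{BC,Hathrell}, and it induces a shift $\Delta\xi=-\lambda^3/864$. The same coefficient is quoted from that literature in \cite{KK2}, although there it is attached to a parameter normalised as $3\Delta\xi$. To remove any doubt about the normalisation, we confirm $\delta_\lambda$ from the three-loop graphs in appendix \ref{graphs}.

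\section{Mode expansions on the sphere}\label{modes}

We turn now to the finite part of the covariant potential. At one loop, the Vilkovisky-DeWitt action is \cite{BM}
\begin{equation}
\Gamma^{(1)}=\frac12{\rm tr}\ln\left(\Pi S''\Pi\right)-\frac12{\rm tr}\ln\left({\cal R}^\dagger{\cal R}\right),\label{vdw}
\end{equation}
together with the Dirac determinant. Here $S''$ is the covariant Hessian, ${\cal R}$ generates gauge transformations and $\Pi$ projects orthogonally to the gauge orbits. The gravitational connection terms which survive as $\kappa\to0$ are proportional to the Einstein equation, so they vanish on the background (\ref{einstein}).

For constant $\phi$, define the squared masses in units of $H^2$,
\begin{equation}
u=2+{\cM\over H^2},\qquad z=u+{3\lambda\phi^2\over H^2},\qquad w=u+{\lambda\phi^2\over H^2},\qquad x_t={y^2\phi^2\over2H^2}.
\end{equation}
The three vector bosons have $x_a=g^2\phi^2/4H^2$ twice and $x_a=(g^2+g'^2)\phi^2/4H^2$ once.

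Take a scalar harmonic with eigenvalue $\ell_n=n(n+d-1)$, $n\ge1$. For each broken generator there is a longitudinal vector amplitude $\alpha$ and a Goldstone amplitude $\chi$, with action $\frac12(\sqrt{\ell_n}\chi+\sqrt{x_a}\alpha)^2+\frac12w\chi^2$. The gauge direction is $(\alpha,\chi)=(\sqrt{\ell_n},-\sqrt{x_a})$, so ${\cal R}^\dagger{\cal R}=\ell_n+x_a$. In the orthogonal direction the Hessian has eigenvalue $\ell_n+x_a+w\ell_n/(\ell_n+x_a)$. The contribution to (\ref{vdw}) is
\begin{equation}
\frac12\ln{(\ell_n+x_a^+)(\ell_n+x_a^-)\over(\ell_n+x_a)^2},\qquad x_a^++x_a^-=2x_a+w,\quad x_a^+x_a^-=x_a^2 .
\end{equation}
The constant Goldstone modes are pure gauge. They contribute $-\frac12\sum_a\ln x_a$, which is $-3\ln\phi$ up to a constant and represents the volume of the orbit. We set this term and the constant radial mode aside, and call the rest of the action $W(\phi)$.

Let $f_S$, $f_V$ and $f_F$ be the one-loop actions of the non-constant scalar modes, a transverse vector and a Dirac field, each normalised to vanish at zero mass. With $L=\ln(\mu_R^2/H^2)$, appendix \ref{sums} gives the $\overline{\rm MS}$ results
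\begin{align}
f_S(x)&=\frac1{12}\int_0^x\left\{(s-2)\left[\Psi(s)-1-L\right]-6\right\}ds,\label{fS}\\
f_V(x)&=\frac14\int_0^x\left\{(s+2)\left[\Psi(s+2)-\tfrac13-L\right]-2\right\}ds,\label{fV}\\
f_F(x)&=-\frac13\int_0^x(s+1)\left[2\,{\rm Re}\,\psi(2+i\sqrt s)-1-L\right]ds,\label{fF}
\end{align}
where $\psi$ is the digamma function and
\begin{equation}
\Psi(s)=\psi\left(\tfrac52+\sqrt{\tfrac94-s}\right)+\psi\left(\tfrac52-\sqrt{\tfrac94-s}\right).
\end{equation}
The subtracted poles multiply powers of $H^2$, so the tree level mass in this calculation is $m_{\rm H}^2$. By the one-loop part of (\ref{convert}) with $k_{\rm H}=1/8$, this is $(u+\frac32\gamma_1)H^2$. Writing $\Omega=8\pi^2/3H^4$ for the volume of the sphere, the frame independent potential is $W/\Omega$, where
\begin{align}
W(\phi)={}&\Omega\left[\frac12\left(u+\frac32\gamma_1\right)H^2\phi^2+\frac14\lambda\phi^4\right]+f_S(z)+3f_F(x_t)\nonumber\\
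&+\sum_a\left[f_V(x_a)+f_S(x_a^+)+f_S(x_a^-)-2f_S(x_a)\right].\label{W}
\end{align}
This is real and finite whenever $z>-4$ and $w>-4$, with no infrared singularity at $u=0$. At the origin it reduces to $4f_S(u)$.

The finite terms can be checked using conformal symmetry. Keep only the top quark loop, set $\cM=0$ and let $\gamma_\phi=3y^2/16\pi^2$. Then (\ref{W}) gives
\begin{equation}
{W''(0)\over\Omega H^2}=2+\gamma_\phi\left[5+2L-4\psi(2)\right].\label{confcheck}
\end{equation}
To this order the flat space inverse propagator is $(1+2\gamma_\phi)\,p^2(\mu_R^2/p^2)^{\gamma_\phi}$. A conformal map to the sphere replaces $(p^2/H^2)^{1-\gamma_\phi}$ by $\Gamma(n+3-\gamma_\phi)/\Gamma(n+1+\gamma_\phi)$. Expanding at $n=0$ reproduces (\ref{confcheck}), including the contribution of the term $\frac32\gamma_1$.

The explicit scale dependence of (\ref{W}) is given, up to a constant, by
\begin{equation}
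-6{\partial W\over\partial t}=\frac12(z-2)^2-6(x_t+1)^2+\sum_a\left[\frac32x_a^2+6x_a+2x_aw+\frac12(w-2)^2\right].
\end{equation}
If the field runs as $d\phi/dt=-\gamma_\phi\phi$, the $\phi^2$ terms require
\begin{equation}
16\pi^2\left({du\over dt}-2\gamma_\phi u\right)=12\lambda(u-2)-12y^2+g_{\rm tot}^2(u+3).
\end{equation}
Sect.~\ref{weyl} showed that $du/dt$ is proportional to $u-2$ at one loop. This fixes
\begin{equation}
16\pi^2\gamma_\phi=3y^2-\frac54g_{\rm tot}^2,
\end{equation}
and we then recover (\ref{gamma1}), and also (\ref{betalambda}) from the $\phi^4$ terms. The gauge coefficient agrees with the direct Vilkovisky-DeWitt calculation of Toms \cite{Toms}.

The 2017 arXiv version of Ref.~\cite{BM} uses the value $-\frac34g_{\rm tot}^2$ instead, which belongs to the gauge $\nabla\cdot A=0$. That choice leads to the gauge term $-\frac12g_{\rm tot}^2(u-6)$ in the flow equation used there for the stability analysis. The term should be $-\frac32g_{\rm tot}^2(u-2)$.

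\section{The tunnelling exponent and stability}\label{stability}

Suppose that $H$ lies above the instability scale, so that $\lambda(H)<0$, and that $0<u<2$. The Hawking-Moss instanton \cite{HM} then has a single negative mode in the matter sector, and it has
\begin{equation}
\phi_b^2={uH^2\over|\lambda|},\qquad B_0={2\pi^2u^2\over3|\lambda|},
\end{equation}
where $B_0$ is the classical action difference. We assume $B_0\gg1$. We define the exponent by $e^{-B}=|{\cal Z}_b/{\cal Z}_0|$, the ratio of the contributions to the path integral from the instanton and from the false vacuum. The decay rate is this ratio multiplied by a dynamical prefactor, as discussed for a single scalar in \cite{Camargo}.

Restoring the constant modes gives the integral $2\pi^2\int\phi^3e^{-W}d\phi$. The Gaussian factor at the origin is $(2\pi/\Omega uH^2)^2$. At the instanton $z=-2u$, and the modulus of the corresponding factor is $2\pi^2\phi_b^3(\pi/\Omega uH^2)^{1/2}$. Their ratio is $4\sqrt\pi B_0^{3/2}$.

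The instanton has $w=0$, so $x_a^\pm=x_a$ and the Goldstone terms in (\ref{W}) cancel. The $\gamma_1$ term becomes $\frac32x_t-\frac34\sum_ax_a-\frac32u$. Therefore $B=B_0+B_1$, where
\begin{align}
B_1={}&3f_F(x_t)+\frac32x_t+\sum_a\left[f_V(x_a)-\frac34x_a\right]\nonumber\\
&+f_S(-2u)-4f_S(u)-\frac32u-\ln\left(4\sqrt\pi B_0^{3/2}\right),\label{B1}
\end{align}
with all masses evaluated at $\phi_b$.

In the gauge $\nabla\cdot A=0$ the Goldstone terms in (\ref{W}) are replaced by $3f_S(w)$. This has the same values at both saddle points, so it gives the same exponent. The explicit scale dependence is
\begin{equation}
{\partial B_1\over\partial t}=x_t^2+2x_t-\sum_a\left(\frac14x_a^2+x_a\right)-2u,
\end{equation}
which cancels the one-loop running of $B_0$ obtained from (\ref{gamma1}) and (\ref{betalambda}). If we choose $\mu_R\sim H$ and evolve the couplings with at least two-loop accuracy, then $B$ is correct at next-to-leading order in the logarithms of the ratio between $H$ and the electroweak scale.

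Stability requires $B>B_c$, where $B_c\approx180$ if all of the horizon regions produced in 60 e-folds are to survive \cite{BM}. To first order in $B_1$, this means $u(H)>u_c$, with
\begin{equation}
u_c=u_0\left[1-{B_1(u_0)\over2B_c}\right],\qquad u_0=\left({3|\lambda|B_c\over2\pi^2}\right)^{1/2}.
\end{equation}
Now let $\mu_0$ be a low energy scale and $Y(\mu_R)=\mu^2(\mu_R)/\mu^2(\mu_0)$ the flat space running factor. We integrate (\ref{main}), use (\ref{convert}) and neglect $\mu^2/H^2$. The limit on the $\overline{\rm MS}$ coupling is
\begin{equation}
\xi(\mu_0)>\frac16-{2-u_c\over12\,Y(H)}+\left[{F\over36}+{\rho\over6}\right]_{\mu_0}
-\int_{\mu_0}^H{2\beta_y^2-3\beta_g^2-\beta_{g'}^2\over32\pi^2\,Y}\,{d\mu_R\over\mu_R}.\label{bound}
\end{equation}
The limit on $m_{\rm E}^2(\mu_0)/R$ has $-F/72$ in place of $F/36$, and it selects the same set of theories. The running parameters on the right hand side all come from flat space.

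For an indication of the size of the corrections, take the representative values $\lambda=-0.01$, $y^2=0.22$, $g^2=0.29$ and $g'^2=0.18$ at $\mu_R=H$. At $u=0.54$ the $W$, $Z$ and top masses lie between about $2H$ and $2.5H$, so they are not widely separated from the curvature scale. The integrals can be evaluated by hand using the series for $\psi$. We find $B_0=191.9$, with corrections $-8.6$ from the top quark, $7.2$ from the vector bosons, $0.6$ from the non-constant Higgs modes and $-9.8$ from the constant modes. Thus $B\approx181$, and the threshold moves from $u_0=0.523$ to $u_c\approx0.538$. This corresponds to $\xi(H)\gtrsim0.045$ for these couplings.

\section{Conclusion}

The effective Higgs mass in de Sitter space can be defined in a way which is independent of the conformal frame at every loop order, as long as Planck suppressed terms are negligible. Minimal subtraction of $\mu^2+\xi R$ achieves this only at one loop. The invariant mass runs multiplicatively at one and two loops, and its three-loop source is a quadratic form in the one-loop beta functions. The curvature coupling can therefore be evolved to the same order as the other parameters of the Higgs potential. Combining the running with the complete one-loop potential on the sphere gives a stability condition at next-to-leading logarithmic order, with corrections of a few per cent in the example considered.

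Several things have not been done. We have not integrated the flow equations numerically, so we quote no new value for the limit on $\xi$ at the electroweak scale. That value will remain sensitive to the top quark mass. The expansion rate has been held fixed, and the dynamical prefactor in the decay rate has not been calculated. Finally, the three-loop terms in (\ref{bound}) form only part of the next order in the exponent. Completing that order requires the two-loop potential on the sphere for the gauge and Yukawa sectors, where the methods of \cite{Bonanno,Bassett} may be useful.

\appendix

\section{Mode sums}\label{sums}

Determinants in de Sitter space have a long history \cite{CR,Shore,Allen}. We need their finite parts in dimensional regularisation. Set $H=1$, and let $\Omega_d$ be the volume of the sphere. The scalar and transverse vector eigenvalues are $\ell_n$ and $\ell_n+d-2$, with degeneracies
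\begin{equation}
D_n^S={(2n+d-1)\Gamma(n+d-1)\over\Gamma(d)\,n!},\qquad D_n^V={(d-1)\,\ell_n\over\ell_n+d-2}\,D_n^S .
\end{equation}
The scalar propagator at coincident points is \cite{CR}
\begin{equation}
G_S(x)={1\over\Omega_d}\sum_{n\ge0}{D_n^S\over\ell_n+x}
={\Gamma(1-\frac d2)\over(4\pi)^{d/2}}{\Gamma(h+\nu)\Gamma(h-\nu)\over\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)},
\end{equation}
where $h=(d-1)/2$ and $\nu^2=h^2-x$. We extract the factor $(h-1)^2-\nu^2=x-2+\epsilon$ from the numerator, expand, and use the recurrence relation for $\psi$. With the $\overline{\rm MS}$ scale factor included,
\begin{equation}
16\pi^2G_S(x)=(x-2)\left[-\frac2\epsilon-1-L+\Psi(x)\right]-6+\frac6x+O(\epsilon).
\end{equation}
The term $6/x$ is the constant mode. Dropping it and the pole, and multiplying by $\Omega/32\pi^2=1/12$, gives the integrand of (\ref{fS}).

Partial fractions reduce the transverse vector sum to the scalar one,
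\begin{equation}
G_V(x)={d-1\over x}\left[(x+d-2)\,G_S(x+d-2)-(d-2)\,G_S(d-2)\right].
\end{equation}
We have $16\pi^2G_S(d-2)=-1+O(\epsilon)$. Keeping the products of $\epsilon$ with the pole,
\begin{equation}
16\pi^2G_V(x)=3(x+2)\left[-\frac2\epsilon-\frac13-L+\Psi(x+2)\right]-6+O(\epsilon),
\end{equation}
which gives (\ref{fV}).

For a four-component Dirac field, the derivative of the action with respect to $x$ is $-2\Omega_dG_F$, where \cite{CR}
\begin{equation}
G_F(x)={\Gamma(1-\frac d2)\over(4\pi)^{d/2}}\left|{\Gamma(\frac d2+i\sqrt x)\over\Gamma(1+i\sqrt x)}\right|^2 .
\end{equation}
The expansion is $16\pi^2G_F=(x+1)[-2/\epsilon-1-L+2\,{\rm Re}\,\psi(2+i\sqrt x)]+O(\epsilon)$, which gives (\ref{fF}).

\section{Three-loop scalar graphs}\label{graphs}

Here we verify the value of $\delta_\lambda$ in (\ref{scalar}) without using Weyl symmetry. Let $\Delta_{xy}$ be the massless propagator and $j=\lambda\phi$. Graphs containing $\Delta_{xx}$ vanish, and the remaining three-loop terms quadratic in $\phi$ are
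\begin{equation}
\frac18\int j_xj_y\lambda_z\,\Delta_{xy}\Delta_{xz}^2\Delta_{zy}^2
+\frac1{24}\int\lambda_x\phi_x^2\,\lambda_y\lambda_z\,\Delta_{xy}\Delta_{xz}\Delta_{yz}^3 .
\end{equation}
Set $\omega=\epsilon/2$, and let $I(p,q)$ be the massless one-loop integral at unit momentum with propagator powers $p$ and $q$. Apart from the usual factors of $4\pi$,
\begin{equation}
I(p,q)={\Gamma(\frac d2-p)\Gamma(\frac d2-q)\Gamma(p+q-\frac d2)\over\Gamma(p)\Gamma(q)\Gamma(d-p-q)}.
\end{equation}
In $\overline{\rm MS}$ normalisation, to the order required,
\begin{align}
I(1,1)&=(1+2\omega)/\omega,& I(1,\omega)&=-\tfrac14\left(1+\tfrac92\omega\right),\\
I(1,2\omega)&=-\tfrac13(1+6\omega),& I(1+\omega,\omega)&=-\tfrac16(1+7\omega).
\end{align}

The counterterm for the first graph has the form $\frac12A\lambda(\nabla j)^2+\frac12A'j^2\nabla^2\lambda$. We find $A$ by routing momentum from $x$ to $y$, and $A'$ by routing it from $x$ to $z$. The only subtractions which are not scaleless come from the one-loop bubbles, two in the first routing and one in the second. Taking pole parts,
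\begin{align}
A&=-\frac14\left[I(1,1)^2I(1,2\omega)-\frac2\omega I(1,1)I(1,\omega)\right]=-{1\over6\epsilon^2}+{1\over24\epsilon},\\
A'&=\frac14\left[I(1,1)^2I(1+\omega,\omega)-\frac1\omega I(1,1)I(1,\omega)\right]={1\over12\epsilon^2}-{5\over48\epsilon}.
\end{align}
The wave function renormalisation contains $A\lambda^3$. Once this has been absorbed into the bare field, the graph contributes $(\frac12A+A')\lambda^2=-\lambda^2/12\epsilon$ to $b_\lambda$.

For the second graph we work to first order in the variation of $\lambda_y$ or $\lambda_z$. The subtractions are then all scaleless, and the contribution to $b_\lambda$ is the pole part of $\frac16\lambda^2I(1,1)I(1,\omega)I(1,2\omega)$, which is $\lambda^2/36\epsilon$. The total is $b_\lambda=-\lambda^2/18\epsilon$. Multiplying the residue by the loop order gives $\delta_\lambda=-\lambda^2/6$, in agreement with (\ref{scalar}).

\begin{thebibliography}{99}
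\bibitem{Buttazzo} D.~Buttazzo et al., \emph{Investigating the near-criticality of the Higgs boson}, JHEP {\bf 12} (2013) 089 [arXiv:1307.3536].
\bibitem{Espinosa} J.~R.~Espinosa, G.~F.~Giudice and A.~Riotto, \emph{Cosmological implications of the Higgs mass measurement}, JCAP {\bf 05} (2008) 002.
\bibitem{Herranen} M.~Herranen, T.~Markkanen, S.~Nurmi and A.~Rajantie, \emph{Spacetime curvature and the Higgs stability during inflation}, Phys. Rev. Lett. {\bf 113} (2014) 211102.
\bibitem{BM} M.~Bounakis and I.~G.~Moss, \emph{Gravitational corrections to Higgs potentials}, arXiv:1710.02987.
\bibitem{Vilkovisky} G.~A.~Vilkovisky, \emph{The unique effective action in quantum field theory}, Nucl. Phys. B {\bf 234} (1984) 125.
\bibitem{DeWitt} B.~S.~DeWitt, \emph{The effective action}, in \emph{Quantum Field Theory and Quantum Statistics}, Hilger, Bristol (1987).
\bibitem{Markkanen} T.~Markkanen, S.~Nurmi, A.~Rajantie and S.~Stopyra, \emph{The 1-loop effective potential for the Standard Model in curved spacetime}, arXiv:1804.02020.
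\bibitem{Mantziris} A.~Mantziris, T.~Markkanen and A.~Rajantie, \emph{Vacuum decay constraints on the Higgs curvature coupling from inflation}, JCAP {\bf 03} (2021) 077 [arXiv:2011.03763].
\bibitem{GH} D.~Ghilencea and C.~T.~Hill, \emph{Renormalization group for non-minimal $\phi^2R$ couplings and gravitational contact interactions}, arXiv:2210.15640.
\bibitem{Camargo} J.~E.~Camargo-Molina, M.~Carrillo Gonz\'alez and A.~Rajantie, \emph{Phase transitions in de Sitter: quantum corrections}, arXiv:2204.03480.
\bibitem{GCR} L.~Vicente Garc\'ia-Consuegra and A.~Rajantie, \emph{Scalar field effective potentials in de Sitter spacetime}, arXiv:2511.23076.
\bibitem{Bonanno} A.~Bonanno, S.~L.~Cacciatori and U.~Moschella, \emph{Effective potentials for de Sitter and anti de Sitter quantum fields}, arXiv:2603.02140.
\bibitem{CZ} K.~G.~Chetyrkin and M.~F.~Zoller, \emph{$\beta$-function for the Higgs self-interaction in the Standard Model at three-loop level}, JHEP {\bf 04} (2013) 091.
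\bibitem{BPV} A.~V.~Bednyakov, A.~F.~Pikelner and V.~N.~Velizhanin, \emph{Higgs self-coupling beta-function in the Standard Model at three loops}, arXiv:1303.4364.
\bibitem{JO} I.~Jack and H.~Osborn, \emph{Analogs for the $c$ theorem for four-dimensional renormalizable field theories}, Nucl. Phys. B {\bf 343} (1990) 647.
\bibitem{Osborn} H.~Osborn, \emph{Weyl consistency conditions and a local renormalization group equation for general renormalizable field theories}, Nucl. Phys. B {\bf 363} (1991) 486.
\bibitem{Collins} J.~C.~Collins, \emph{The energy-momentum tensor revisited}, Phys. Rev. D {\bf 14} (1976) 1965.
\bibitem{BC} L.~S.~Brown and J.~C.~Collins, \emph{Dimensional renormalization of scalar field theory in curved space-time}, Annals Phys. {\bf 130} (1980) 215.
\bibitem{Hathrell} S.~J.~Hathrell, \emph{Trace anomalies and $\lambda\phi^4$ theory in curved space}, Annals Phys. {\bf 139} (1982) 136.
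\bibitem{Jack} I.~Jack, \emph{Background field calculations in curved spacetime III}, Nucl. Phys. B {\bf 253} (1985) 323.
\bibitem{JO2} I.~Jack and H.~Osborn, \emph{Constraints on RG flow for four dimensional quantum field theories}, Nucl. Phys. B {\bf 883} (2014) 425.
\bibitem{KK} A.~Kamada and T.~Kuwahara, \emph{Lessons from $T^\mu{}_\mu$ on inflation models: two-loop renormalization of $\eta$ in the scalar QED}, arXiv:1909.04229.
\bibitem{Vassilevich} D.~V.~Vassilevich, \emph{Heat kernel expansion: user's manual}, Phys. Rept. {\bf 388} (2003) 279.
\bibitem{KK2} A.~Kamada and T.~Kuwahara, \emph{Lessons from $T^\mu{}_\mu$ on inflation models: two-scalar theory and Yukawa theory}, Phys. Rev. D {\bf 101} (2020) 096012 [arXiv:1909.04228].
\bibitem{Toms} D.~J.~Toms, \emph{Gauged Yukawa model in curved spacetime}, arXiv:1805.01700.
\bibitem{HM} S.~W.~Hawking and I.~G.~Moss, \emph{Supercooled phase transitions in the very early universe}, Phys. Lett. B {\bf 110} (1982) 35.
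\bibitem{Bassett} B.~Bassett, S.~L.~Cacciatori and U.~Moschella, \emph{Exact two-loop effective potentials in de Sitter space via finite-difference methods}, arXiv:2610.31527.
\bibitem{CR} P.~Candelas and D.~J.~Raine, \emph{General relativistic quantum field theory: an exactly soluble model}, Phys. Rev. D {\bf 12} (1975) 965.
\bibitem{Shore} G.~M.~Shore, \emph{Radiatively induced spontaneous symmetry breaking and phase transitions in curved space-time}, Annals Phys. {\bf 128} (1980) 376.
\bibitem{Allen} B.~Allen, \emph{Phase transitions in de Sitter space}, Nucl. Phys. B {\bf 226} (1983) 228.
\end{thebibliography}

\end{document}
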